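\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Bun}{\mathfrak{B}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathsf{I}}

\begin{document}

\title{Twisted $\kappa$ rings and universality beyond compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande proved that the $\kappa$ ring of $M^c_{g,n}$ depends only on $2g-2+n$ when $n>0$. We extend the theorem in two directions. The genus 0 relations hold on $\Mb_{g,n}$ up to top Hodge classes of unmarked tails, and hence on open sets much larger than $M^c_{g,n}$. The $\kappa$ classes may also be twisted by the Chern classes of a vector bundle of any rank. For $n>0$, we find minimal generators, all relations, and a basis of the twisted ring. In positive rank, we characterize the open sets containing $M^c_{g,n}$ over which universality holds.
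\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tails}
We work over $\mathbb{C}$, with Chow groups taken with $\Q$ coefficients \cite{Ful,Vis}. Fix $g$ and $n$ with
$$\zeta=2g-2+n>0 .$$
For $1\le h\le g$, consider the gluing map
$$\xi_h:\Delta_h=\Mb_{h,1}\times\Mb_{g-h,n+1}\to\Mb_{g,n}.$$
The unmarked genus $h$ subcurve given by the first factor is a {\em tail}. If $n\le1$, we set $\Delta_g=\Mb_{g,n}$ and count the whole curve as a tail. Let $\lambda_h^T\in A^h(\Delta_h)$ be the top Chern class of the Hodge bundle of the tail.

An open set $U\subset\Mb_{g,n}$ is {\em admissible} if
$$\lambda^T_h=0\in A^h(\xi_h^{-1}(U))\qquad\text{for }1\le h\le g .$$
The top Hodge class vanishes on curves of compact type \cite{vdG}. Hence the open set
$$M^t_{g,n}=\{\,C\in\Mb_{g,n}\ |\ \text{every tail of $C$ is of compact type}\,\}$$
is admissible. It contains the compact type locus $M^c_{g,n}$. If $n\ge2$, it also contains every curve without a disconnecting node, and its complement has codimension at least 2.

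Larger admissible sets exist. On the moduli of principally polarized abelian varieties and their rank 1 degenerations, the top Hodge class is a multiple of the locus of trivial extensions by $\mathbb{G}_m$ \cite{EvdG}. So we may also allow a tail whose dual graph has exactly one cycle, provided the cycle passes through a component of positive geometric genus. For $g\ge2$, we obtain an admissible set strictly containing $M^c_{g,n}$ for every $n$.

\subsection{Twisted $\kappa$ classes}
A connected nodal pointed curve is {\em semistable} if $\omega_{\log}=\omega_C(p_1+\ldots+p_n)$ has nonnegative degree on each component. Fix a rank $r\ge0$ and a degree $e$, with $e=0$ if $r=0$. A {\em family} consists of
\begin{enumerate}
\item[(i)] a semistable $n$-pointed genus $g$ curve $\pi:C\to B$ over a separated Deligne-Mumford stack of finite type,
\item[(ii)] a vector bundle $V$ on $C$ of rank $r$ and fiber degree $e$.
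\end{enumerate}
Stabilization gives a map $B\to\Mb_{g,n}$. Let $\Bun(U)$ be the stack of semistable curves with bundles whose stabilization lies in $U$. For $r=1$, it is the universal Picard stack of these curves.

Let $\omega=c_1(\omega_{\log})$ and $H=\Q[c_1,\ldots,c_r]$. We evaluate elements of $H$ on the Chern classes of $V$. For $a\ge-1$ and $\gamma\in H$, the twisted $\kappa$ class is the operator
$$\kappa_a(\gamma)\cap\alpha=\pi_*\big(\omega^{a+1}\gamma\cap\pi^*\alpha\big),\qquad\alpha\in A_*(B).$$
These operators commute with each other, with proper push-forward, and with Gysin maps. They generate a subring
$$\kappa^*(\Bun(U))$$
of the operational Chow ring (see \cite{BHPSS}). A polynomial in the $\kappa_a(\gamma)$ is zero in this ring when it annihilates $A_*(B)$ for every family over $U$. If $r=0$, we recover the usual ring $\kappa^*(U)\subset A^*(U)$.

We call $\kappa_a(\gamma)$ a {\em generator} if $\gamma$ is a monomial and the degree $a+\deg\gamma$ is positive. The remaining monomial cases are the constants
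$$\kappa_{-1}(1)=0,\qquad\kappa_{-1}(c_1)=e,\qquad\kappa_0(1)=\zeta .$$
The number of factors of a monomial $\gamma$ is denoted $\ell(\gamma)$.

\subsection{Results}
Pandharipande \cite{P1,P2} constructed a surjection $\kappa^*(\Mb_{0,2g+n})\to\kappa^*(M^c_{g,n})$ and proved it to be an isomorphism for $n>0$. Our first result describes the failure of the genus 0 relations on the space of all stable curves.

\begin{Theorem}\label{T1}
If a polynomial $f(\kappa_1,\kappa_2,\ldots)$ vanishes in $A^*(\Mb_{0,2g+n})$, then
$$f(\kappa_1,\kappa_2,\ldots)=\sum_{h=1}^g\xi_{h*}(\lambda_h^T\,\beta_h)\ \in A^*(\Mb_{g,n})$$
for some $\beta_h\in A^*(\Delta_h)$. If $n>0$ and $U\supset M^c_{g,n}$ is admissible, then $\kappa_i\mapsto\kappa_i$ defines an isomorphism
$$\kappa^*(\Mb_{0,2g+n})\cong\kappa^*(U).$$
\end{Theorem}

The second result extends Theorems 1 and 2 of \cite{P1} to all ranks.

\begin{Theorem}\label{T2}
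For admissible $U$, the algebra $\kappa^*(\Bun(U))$ is generated by the generators $\kappa_{-1}(\gamma)$ together with the generators
$$\kappa_a(\gamma),\qquad a\ge0,\qquad 2a+\ell(\gamma)\le\zeta .$$
If $n>0$ and $U\supset M^c_{g,n}$, this generating set is minimal.
\end{Theorem}

Twisted $\kappa$ classes occur in \cite{P1} as insertions in relations, and in \cite{BHPSS} as tautological classes on the Picard stack. Their relations in rank 1 over the hyperelliptic locus were determined by Larson \cite{Lar}. We know of no earlier determination over $M^c_{g,n}$ in any positive rank.

\subsection{Relations}
Let $\mm=(m_1,\ldots,m_\ell)$ be positive integers with sum $|\mm|$, and let $\gamma_1,\ldots,\gamma_\ell\in H$. Let $\epsilon_1,\ldots,\epsilon_\ell$ be commuting variables with $\epsilon_i^2=0$. For $S\subset\{1,\ldots,\ell\}$, write
$$m_S=\sum_{i\in S}m_i,\qquad\gamma_S=\prod_{i\in S}\gamma_i,\qquad\epsilon_S=\prod_{i\in S}\epsilon_i .$$
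Define constants $C_S$ and a polynomial $R(\mm,\gamma)$ by
\begin{align}
\sum_{S\ne\emptyset}C_S\,\epsilon_S&=-\log\Big(\sum_S(-1)^{|S|}\,m_S!\ \epsilon_S\Big),\label{CS}\\
R(\mm,\gamma)&=\sum_{P}\ \prod_{S\in P}C_S\ \kappa_{m_S-|S|}(\gamma_S),\label{Rdef}
\end{align}
where $P$ runs over the set partitions of $\{1,\ldots,\ell\}$. We omit $\gamma$ when all $\gamma_i=1$. For example,
$$R(2,2)=4\kappa_1^2-20\kappa_2 .$$

For a family over $B$, let $B_h=B\times_{\Mb_{g,n}}\Delta_h$ and
$$\II(B)=\sum_{h=1}^g\xi_{h*}\big(\lambda_h^T\cap A_*(B_h)\big)\ \subset A_*(B).$$
Since $\Delta_h$ is nonsingular, $\II(B)=0$ whenever $B$ maps to an admissible open set.

\begin{Theorem}\label{T3}
If $|\mm|>\zeta$, then $R(\mm,\gamma)\cap A_*(B)\subset\II(B)$ for every family.
\end{Theorem}

Theorem \ref{T3} is proven in Sections \ref{div} and \ref{con}. After twisting by a variable line bundle of multidegree 0, the bundle $\omega_{\log}$ acquires sections with $\zeta$ zeros away from the nodes and markings. The relations say that these zeros cannot have total multiplicity greater than $\zeta$. No virtual classes are used, so we also obtain a short proof of the universality theorem of \cite{P2}.

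For $r=0$ and $n>0$, a different explicit complete set of relations on $M^c_{g,n}$ was found by Pixton \cite[Section 3.4]{Pix}, and a product rule by Setayesh \cite{Set}. The closest earlier results on $\Mb_{g,n}$ are the relations among $\psi$ classes and trees conjectured by Buryak and Shadrin \cite{BS} and proven in \cite{BLS,BSS}. They have the same threshold $|\mm|>\zeta$ and also involve top Hodge classes. It may be possible to derive Theorem \ref{T3} from them, but we will not use them.

\subsection{Bases and Betti numbers}
The {\em weight} of a monomial $\prod_i\kappa_{a_i}(\gamma_i)$ in the generators is $\sum_i(a_i+1)$.

\begin{Theorem}\label{T4}
Let $n>0$, and let $U\supset M^c_{g,n}$ be admissible. The monomials of weight at most $\zeta$ form a $\Q$-basis of $\kappa^*(\Bun(U))$. The polynomials $R(\mm,\gamma)$ with $|\mm|>\zeta$ generate the ideal of relations.
\end{Theorem}

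For $r=0$, we recover the basis of \cite{P1}. For the universal Picard stack, the Poincar\'e series is the coefficient of $q^\zeta$ in
$$\prod_{b\ge1}\frac1{1-t^b}\ \prod_{m\ge1}\prod_{b\ge0}\frac1{1-q^mt^{m-1+b}}\ .$$

\subsection{Universality}
In positive rank, the hypothesis of admissibility cannot be weakened.

\begin{Theorem}\label{T5}
Let $n>0$ and $r>0$, and let $U\supset M^c_{g,n}$ be open. The assignment $\kappa_a(\gamma)\mapsto\kappa_a(\gamma)$ defines an isomorphism
$$\kappa^*(\Bun(\Mb_{0,2g+n}))\cong\kappa^*(\Bun(U))$$
if and only if $U$ is admissible.
\end{Theorem}

For $n=0$ and admissible $U$, the assignment defines a surjection in every rank. We do not determine its kernel. In rank 0, the kernel is the subject of Question 2 of \cite{P1}, and a conjectural description is given by Janda and Pixton \cite{JP}.

\section{Divisors on curves}\label{div}

\subsection{Series}
Regard $z$ and $\omega$ as variables, and let
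$$z^{(m)}=z(z+\omega)\cdots(z+(m-1)\omega),\qquad z^{(0)}=1 .$$
For a list $\mm$ of nonnegative integers, define
$$A(z)=\sum_S(-\omega)^{-|S|}z^{(m_S)}\epsilon_S,\qquad
F(z)=-\omega\log A(z)=\sum_{S\ne\emptyset}F_S\,\epsilon_S .$$
Let $A'$ and $F'$ be the series of the list $\mm'$ obtained by deleting the last entry $m=m_\ell$. Since $z^{(m+k)}=z^{(m)}(z+m\omega)^{(k)}$,
$$A(z)=A'(z)-\epsilon_\ell\,\omega^{-1}z^{(m)}A'(z+m\omega).$$
Taking logarithms, we obtain
\begin{equation}\label{rec}
F(z)=F'(z)+\epsilon_\ell\,z^{(m)}\exp\left(\frac{F'(z)-F'(z+m\omega)}{\omega}\right).
\end{equation}
By induction, $F_S$ is a polynomial in $z$ and $\omega$. It is homogeneous of degree $m_S-|S|+1$.

Now take a family $\pi:C\to B$, and let $z$ be the first Chern class of a line bundle on $C$. Whenever a series is evaluated on $C$, we replace $\epsilon_i$ by $\epsilon_i\gamma_i$. Define the operator
$$R_z(\mm,\gamma)=\text{coefficient of $\epsilon_1\cdots\epsilon_\ell$ in }\exp(\pi_*F(z)).$$
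Since $\omega^{(m)}=m!\,\omega^m$, we have $R_\omega(\mm,\gamma)=R(\mm,\gamma)$.

\subsection{Vanishing}
The following argument is in the tradition of the principal parts calculations of \cite{Fab}.

\begin{Proposition}\label{van}
Let $Z\subset C$ be an effective relative Cartier divisor of degree $k$ disjoint from the nodes and markings, and let $z=c_1(\oh(Z))$. If the $m_i$ are positive and $|\mm|>k$, then $R_z(\mm,\gamma)=0$.
\end{Proposition}

\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is vacuous.

The pull-back of $C$ to $Z$ has a tautological section $\sigma$. Let
$$Z=Y_1\supset Y_2\supset\ldots$$
be the closed substacks defined by the condition that $Z$ contain $j\sigma$. Over $Y_j$, the divisor $Z-j\sigma$ is an effective relative Cartier divisor of degree $k-j$. The substack $Y_{j+1}\subset Y_j$ is the zero locus of a section of $\sigma^*\oh(Z-j\sigma)$, a line bundle of class $z+j\omega$. Let $m=m_\ell$. For $\alpha\in A_*(B)$, the class $z^{(m)}\cap\pi^*\alpha$ is therefore the push-forward of a class $\beta\in A_*(Y_m)$.

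The self-intersection of $\sigma$ is $-\omega$. Hence, over $Y_m$,
$$\pi_*F'(z-m\sigma)=\pi_*F'(z)+\sigma^*\left(\frac{F'(z)-F'(z+m\omega)}{\omega}\right).$$
Exponentiating and comparing with \eqref{rec}, we find
$$R_z(\mm,\gamma)\cap\alpha=(Y_m\to B)_*\big(R_{z-m\sigma}(\mm',\gamma')\cap\gamma_\ell\cap\beta\big),$$
where $\gamma'=(\gamma_1,\ldots,\gamma_{\ell-1})$. If $m>k$, then $Y_m$ is empty. Otherwise the right side vanishes by induction, since $|\mm'|>k-m$.
\end{proof}

\section{Construction of the relations}\label{con}

\subsection{The Jacobian}
Assume $n>0$. Let $C^{st}\to B$ be the stabilization of a family. Let $J\to B$ be its Jacobian, the smooth separated group scheme of line bundles of multidegree 0 \cite[Section 9.4]{BLR}. Let $\LL$ be the Poincar\'e bundle trivialized along $p_1$. It is trivial over the zero section $o:B\to J$.

We will use the following fact twice: a nonzero section of a multidegree 0 line bundle on a connected nodal curve vanishes nowhere. In particular, for each point $(C,L)$ of $J$,
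$$H^1(C,\omega_{\log}\otimes L)=H^0\big(C,L^{-1}(-\textstyle\sum p_i)\big)^*=0 .$$
The spaces $H^0(C,\omega_{\log}\otimes L)$ thus form a vector bundle $W\to J$. Let
$$W^\circ\subset W$$
be the open set of sections which are nonzero at every node and marking.

Let $N\subset C^{st}$ be the locus of nodes and markings. It is finite over $B$. Let $\nu:J_N\to J$ be the base change, and let $q$ be the tautological point of the curve over $N$. Evaluation at $q$ is a linear map of bundles on $J_N$,
$$\mathrm{ev}:\nu^*W\to\Lambda=q^*(\omega_{\log}\otimes\LL).$$

Over $B_h$, the Jacobian is the product of the Jacobians of the tail and of the rest of the curve. Let $D_h$ be the locus where the first coordinate is zero, and let $j_h:D_h\to J$ be the natural finite map.

\subsection{Excision}

\begin{Lemma}\label{exc}
If the pull-back of $\beta\in A_*(J)$ to $W^\circ$ vanishes, then
\begin{equation}\label{dec}
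\beta=\nu_*\big(c_1(\Lambda)\cap\beta_0\big)+\sum_{h=1}^gj_{h*}\beta_h
\end{equation}
for some $\beta_0\in A_*(J_N)$ and $\beta_h\in A_*(D_h)$. Moreover, $o^!\beta\in\II(B)$.
\end{Lemma}

\begin{proof}
The pull-back of $\beta$ to $W$ is supported on $W\setminus W^\circ$, the image of $\ker(\mathrm{ev})$ under a finite map. With $\Q$ coefficients, it is therefore the push-forward of a class on $\nu^*W$ supported on $\ker(\mathrm{ev})$. Let $\beta'\in A_*(J_N)$ be the intersection of the latter class with the zero section of $\nu^*W$. Then $\beta=\nu_*\beta'$.

Let $D\subset J_N$ be the closed locus where $\mathrm{ev}$ is zero. Away from $D$, the kernel is a subbundle with quotient $\Lambda$, so the restriction of $\beta'$ is divisible by $c_1(\Lambda)$. By excision,
$$\beta'=c_1(\Lambda)\cap\beta_0+(\text{a class supported on }D).$$
To obtain \eqref{dec}, we show $\nu(D)\subset\bigcup_hj_h(D_h)$.

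Let $(C,L,q)\in D$, and let $\mathfrak m_q$ be the ideal sheaf of $q$. Since evaluation is not surjective, $H^1(\mathfrak m_q\otimes\omega_{\log}\otimes L)\neq0$. By Serre duality,
$$\mathrm{Hom}\big(\mathfrak m_q,\ L^{-1}(-\textstyle\sum p_i)\big)\ne0 .$$
There are two cases.
\begin{enumerate}
\item[(i)] If $q$ is a marking, $L^{-1}$ has a nonzero section vanishing at all the other markings. Then $n=1$ and $L$ is trivial.
\item[(ii)] If $q$ is a node, the dual of $\mathfrak m_q$ is the structure sheaf of the normalization $\widetilde C$ at $q$. So $L^{-1}$ has a nonzero section on $\widetilde C$ vanishing at all the markings. Then $\widetilde C$ has an unmarked connected component on which $L$ is trivial.
\end{enumerate}
In both cases $L$ is trivial on a tail, and \eqref{dec} follows.

We now apply $o^!$, which commutes with push-forward along $N\to B$ and $B_h\to B$. On the zero section, $\Lambda$ restricts to $q^*\omega_{\log}$, whose square is trivialized by the residue. The first term of \eqref{dec} therefore contributes 0. The zero section over $B_h$ factors through a section $o_h$ of $D_h$. The normal bundle of $D_h$ in the Jacobian over $B_h$ is the dual of the Hodge bundle of the tail (compare \cite[Section 1.2]{MPS}). By the self-intersection formula,
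\begin{equation}\label{self}
o^!j_{h*}\beta_h=(-1)^h\,\xi_{h*}\big(\lambda_h^T\cap o_h^!\beta_h\big)\in\II(B).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\subsubsection{Case $n>0$}\label{npos}
Pull the family back along $\rho:J\to B$, and let $z=\omega+c_1(\LL)$. For $\alpha\in A_*(B)$, let
$$\beta=R_z(\mm,\gamma)\cap\rho^*\alpha .$$

The bundle $\omega_{\log}$ of $C$ is pulled back from $C^{st}$, and $C\to C^{st}$ is an isomorphism away from the nodes and markings of $C^{st}$. Over $W^\circ$, the tautological section of $\omega_{\log}\otimes\LL$ is thus nonzero at every node and marking of $C$. Each component contains such a point. The zero locus is therefore an effective relative Cartier divisor of degree $\zeta$ and class $z$, disjoint from the nodes and markings.

By Proposition \ref{van}, $\beta$ vanishes on $W^\circ$. Since $z=\omega$ over the zero section, Lemma \ref{exc} yields
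$$R(\mm,\gamma)\cap\alpha=o^!\beta\in\II(B).$$

\subsubsection{Case $n=0$}
Mark the diagonal in $C\times_BC$, and insert a rational component when the marking meets a node. We obtain a 1-pointed family over the base $C$, with the pull-back of $V$. Its classes will carry a tilde. The forgetful map is compatible with the maps $\xi_h$ and the classes $\lambda_h^T$, so
$$\pi_*\II(C)\subset\II(B).$$

If $\sigma$ is the new section, then $\widetilde\omega=\omega+\sigma$ and $\widetilde\omega\cdot\sigma=0$. Hence
$$\widetilde\kappa_a(\gamma)=\kappa_a(\gamma)+\omega^a\gamma,\qquad a\ge0 .$$
Set $z=\omega$ in the series $A$ and $F$. Then
$$\exp(\widetilde\pi_*\widetilde F)=\exp(\pi_*F)\cdot A^{-1}.$$
Define
$$A_i=\sum_{S\ni i}(-1)^{|S|}(m_S-1)!\ \omega^{m_S-|S|}\epsilon_S .$$
We have $A=1+\sum_im_iA_i$, and so $A^{-1}=1-\sum_im_iA_i/A$.

Let $\mathbf e_i$ be the $i^{th}$ unit vector. The $A$ series of the list $\mm-\mathbf e_i$ is $A|_{\epsilon_i=0}+A_i/\omega$. The part of its $F$ series divisible by $\epsilon_i$ is therefore $-A_i/A$. Since $\pi_*\pi^*\alpha=0$, we conclude
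\begin{equation}\label{string}
\pi_*\big(\widetilde R(\mm,\gamma)\cap\pi^*\alpha\big)=\sum_im_i\,R_\omega(\mm-\mathbf e_i,\gamma)\cap\alpha .
\end{equation}
By \eqref{rec}, an entry equal to 0 in position $i$ may be deleted at the cost of a factor $\kappa_{-1}(\gamma_i)$.

Let $|\mm|>\zeta$. Apply \eqref{string} and the case $n=1$ to the list $\mm+\mathbf e_1$. The operator
$$(m_1+1)R(\mm,\gamma)+\sum_{i>1}m_i\,R_\omega(\mm+\mathbf e_1-\mathbf e_i,\gamma)$$
takes values in $\II(B)$. Induction on $m_2+\ldots+m_\ell$ completes the proof. \qed

\section{Evaluation of the relations}\label{eva}

\subsection{Leading terms}
Let $\mathsf P$ be the polynomial ring on the generators, and let $\mathsf P_{\le\zeta}$ be the span of the monomials of weight at most $\zeta$. Let
$$\mathsf R_\zeta\subset\mathsf P$$
be the ideal generated by those $R(\mm,\gamma)$ for which $|\mm|>\zeta$ and every $\kappa_{m_i-1}(\gamma_i)$ is a generator. These objects depend only on $r$ and $\zeta$. By Theorem \ref{T3}, $\mathsf R_\zeta$ vanishes in $\kappa^*(\Bun(U))$ for admissible $U$.

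\begin{Lemma}\label{span}
$\mathsf P=\mathsf P_{\le\zeta}+\mathsf R_\zeta$.
\end{Lemma}

\begin{proof}
By \eqref{CS} and \eqref{Rdef},
$$R(\mm,\gamma)=\prod_{i=1}^\ell m_i!\,\kappa_{m_i-1}(\gamma_i)+(\text{monomials with fewer factors}).$$
The generators $\kappa_{-1}(\gamma)$ have weight 0. So, modulo $\mathsf R_\zeta$, any monomial of weight greater than $\zeta$ is a combination of monomials with fewer factors. The Lemma follows by induction.
\end{proof}

\subsection{Linear terms}
The {\em size} of a generator $\kappa_a(\gamma)$ with $a\ge0$ is $2a+\ell(\gamma)$. The size is at least the weight $a+1$.

\begin{Lemma}\label{lin}
The space of linear parts of elements of $\mathsf R_\zeta$ is spanned by the generators with $a\ge0$ and size greater than $\zeta$.
\end{Lemma}

\begin{proof}
Consider one of the polynomials $R(\mm,\gamma)$ generating $\mathsf R_\zeta$. It has no constant term. Its linear part is
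$$C_{\{1,\ldots,\ell\}}\ \kappa_{|\mm|-\ell}(\gamma_1\cdots\gamma_\ell).$$
The size of this generator is the sum of the sizes of the $\kappa_{m_i-1}(\gamma_i)$, so is at least $|\mm|>\zeta$.

Conversely, let $\kappa_a(\gamma)$ have size $2a+b>\zeta$, where $b=\ell(\gamma)$. Take $a$ entries with $m_i=2$ and $\gamma_i=1$, and $b$ entries with $m_i=1$ carrying the $b$ factors of $\gamma$. We must prove $C_{\{1,\ldots,\ell\}}\ne0$. Let $s$ and $t$ be the sums of the $\epsilon_i$ of the first and second kinds. Then
\begin{equation}\label{phi}
\sum_S(-1)^{|S|}m_S!\,\epsilon_S=\sum_{i,j\ge0}\frac{(2i+j)!}{i!\,j!}(-s)^i(-t)^j
=\frac1{1+t}\ \varphi\left(\frac{-2s}{(1+t)^2}\right),
\end{equation}
where $\varphi(x)=\sum_{i\ge0}\frac{(2i)!}{2^i\,i!}x^i$. Write $\log\varphi=\sum_{i\ge1}\alpha_ix^i$. By \cite[Proposition 4]{P1}, every $\alpha_i$ is nonzero. The coefficient of $s^at^b$ in the logarithm of \eqref{phi} is
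$$(-2)^a\alpha_a\binom{-2a}{b}\quad\text{if }a>0,\qquad\frac{(-1)^b}{b}\quad\text{if }a=0 .$$
It is nonzero, and $C_{\{1,\ldots,\ell\}}$ is obtained by multiplying it by $-a!\,b!$.
\end{proof}

\section{Independence}\label{ind}

\subsection{Trees}
We follow the triangularity method of \cite[Sections 5 and 6.3]{P1}. The new feature is the use of unstable components to vary the bundle independently at each vertex. Assume $n>0$ throughout the section.

\begin{Lemma}\label{tree}
Let $m_1,\ldots,m_L$ be positive integers with sum $\zeta$. There is a stable tree $\Gamma$ of genus $g$ with $n$ legs and $L$ vertices whose genera and valences satisfy $2g_v-2+n_v=m_v$.
\end{Lemma}

\begin{proof}
The case $L=1$ is clear, so let $L\ge2$. Let $k$ be the number of odd $m_v$. Consider integers $n_v\equiv m_v\pmod 2$ with $1\le n_v\le m_v+2$. Their sum can be any integer of the parity of $n$ between $2L-k$ and $2L+\zeta$. Since $k\equiv n\pmod2$ and $n>0$, we have $k+n\ge2$. So we may arrange
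$$\sum_vn_v=2L-2+n .$$
Lower the $n_v$ to positive integers with sum $2L-2$. These are the valences of a tree. Attach $n$ legs to restore the valences $n_v$, and set $g_v=(m_v+2-n_v)/2$.
\end{proof}

\subsection{Test families}\label{test}
Let $X$ be a product of many projective spaces of large dimension. In any fixed range of degrees, the hyperplane classes are algebraically independent. A list $x=(x_1,\ldots,x_r)$ of hyperplane classes or zeros determines a split bundle $N_1\oplus\ldots\oplus N_r$ on $X$. We write $\gamma(x)$ for the value of $\gamma\in H$ on this bundle. If $r=0$, we take $X$ to be a point and use no bridges below.

Suppose $x'$ differs from $x$ at most in the $j^{th}$ entry. The bundle $\mathbb P(N_j\oplus N_j')$ has two disjoint sections. Its tautological subbundle and quotient bundle have degrees $-1$ and $1$. Each restricts to $N_j$ on one section and to $N'_j$ on the other. Adding the summands $N_i$ for $i\ne j$, we obtain a {\em bridge} from $x$ to $x'$ of either degree $\pm1$. On a bridge, $\omega_{\log}$ is trivial, and the contribution to $\kappa_{-1}(\gamma)$ is
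$$\pm\frac{\gamma(x')-\gamma(x)}{x_j'-x_j}\ .$$
If $x'=x$, the contribution is $\pm\partial_j\gamma(x)$.

For a stable tree $\Gamma$, we build a family over $\prod_vM^c_{g_v,n_v}\times X$. Choose lists $x_v$ for the vertices and further lists $y_1,\ldots,y_K$, all consisting of distinct hyperplane classes.
\begin{enumerate}
\item[(i)] Put the split bundle $x_v$ on the curve at $v$.
\item[(ii)] Replace the node joining $v$ and $w$ by a chain of $r$ bridges from $x_v$ to $x_w$.
\item[(iii)] Attach a chain at the first marking, and move the marking to the free end. For each $k$, the chain runs to $y_k$ by bridges of degree 1, has one bridge of degree 1 from $y_k$ to $y_k$ with $j=1$, and returns along the same path by bridges of degree $-1$.
\item[(iv)] Extend this chain by bridges with $x'=x$ until the total degree is $e$.
\end{enumerate}
In (iii), the outward and return contributions cancel. Hence
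\begin{align}
\kappa_a(\gamma)&=\sum_v\kappa_a[v]\,\gamma(x_v),\qquad a\ge0,\label{pos}\\
\kappa_{-1}(\gamma)&=\sum_{k=1}^K\partial_1\gamma(y_k)+(\text{a polynomial in the }x_v),\label{neg}
\end{align}
where $\kappa_a[v]$ is the usual class on $M^c_{g_v,n_v}$.

\begin{Lemma}\label{alg}
For any finite set of monomials $\gamma$ of degree at least 2 and all large $K$, the polynomials \eqref{neg} are algebraically independent over the polynomial ring in the $x_v$.
\end{Lemma}

\begin{proof}
A symmetric polynomial annihilated by $\partial_1$ is constant. So no nontrivial linear combination of the $\partial_1\gamma$ is constant. The images of the differential of $y\mapsto(\partial_1\gamma(y))_\gamma$ at the various points $y$ therefore span the target. For large $K$, the map $(y_k)\mapsto(\sum_k\partial_1\gamma(y_k))_\gamma$ has surjective differential at some point, and is dominant. Adding polynomials in the $x_v$ does not affect the conclusion.
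\end{proof}

\subsection{Triangularity}

\begin{Proposition}\label{inj}
If $n>0$, the map $\mathsf P_{\le\zeta}\to\kappa^*(\Bun(M^c_{g,n}))$ is injective.
\end{Proposition}

\begin{proof}
Write a nonzero homogeneous element of the kernel as $\sum_{\mathbf q}Q_{\mathbf q}\kappa_{\mathbf q}$. Here the $\kappa_{\mathbf q}$ are distinct monomials in the generators with $a\ge0$, and the $Q_{\mathbf q}$ are nonzero polynomials in the generators $\kappa_{-1}(\gamma)$. Among the $\kappa_{\mathbf q}$, choose
$$\kappa_{\mathbf p}=\kappa_{a_1}(\gamma_1)\cdots\kappa_{a_\ell}(\gamma_\ell)$$
with the most factors. Append pairs $(a_v,\gamma_v)=(0,1)$ until $\sum_v(a_v+1)=\zeta$. Let $\Gamma$ be the tree of Lemma \ref{tree} for $m_v=a_v+1$, and take the test family with $K$ large.

The class $\prod_v\lambda_{g_v}$ vanishes on the complement of the compact type locus in $\prod_v\Mb_{g_v,n_v}$. Integration against it defines an $A^*(X)$-linear map
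$$\phi:A^*\Big(\prod_vM^c_{g_v,n_v}\times X\Big)\to A^*(X),$$
and we have $\sum_{\mathbf q}Q_{\mathbf q}\,\phi(\kappa_{\mathbf q})=0$. By \eqref{pos}, $\phi(\kappa_{\mathbf q})$ is a polynomial in the algebraically independent classes $c_j(x_v)$. Let $\mu_{\mathbf q}\in\Q$ be its coefficient of $\prod_v\gamma_v(x_v)$. By Lemma \ref{alg},
\begin{equation}\label{mu}
\sum_{\mathbf q}\mu_{\mathbf q}Q_{\mathbf q}=0\ \in\mathsf P .
\end{equation}

The number $\mu_{\mathbf q}$ is a sum over distributions of the factors of $\kappa_{\mathbf q}$ to the vertices. In a nonzero term, the indices at $v$ have sum $a_v=2g_v-3+n_v$, and the monomials at $v$ have product $\gamma_v$. Each of the first $\ell$ vertices must receive a factor, since $(a_v,\gamma_v)\ne(0,1)$ there. As $\kappa_{\mathbf q}$ has at most $\ell$ factors, $\mu_{\mathbf q}=0$ for $\mathbf q\ne\mathbf p$.

Finally, $\mu_{\mathbf p}$ is a positive multiple of
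$$\prod_v\int_{\Mb_{g_v,n_v}}\kappa_{2g_v-3+n_v}\,\lambda_{g_v}.$$
By the string equation, a factor of genus 0 equals 1, and a factor of genus $h>0$ equals
$$\int_{\Mb_{h,1}}\psi_1^{2h-2}\lambda_h=\frac{2^{2h-1}-1}{2^{2h-1}}\,\frac{|B_{2h}|}{(2h)!}\ne0,$$
see \cite{FP}. So $\mu_{\mathbf p}\ne0$, which contradicts \eqref{mu}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}}
For admissible $U$ and any $n$, Theorem \ref{T3} gives a surjection
\begin{equation}\label{pres}
\mathsf P/\mathsf R_\zeta\to\kappa^*(\Bun(U)).
\end{equation}
Let $n>0$ and $U\supset M^c_{g,n}$. By Lemma \ref{span} and Proposition \ref{inj}, $\mathsf P_{\le\zeta}$ maps isomorphically onto both sides of \eqref{pres}. Theorem \ref{T4} is proven.

By Lemma \ref{lin}, the classes listed in Theorem \ref{T2} form a basis of the indecomposables of the graded algebra $\mathsf P/\mathsf R_\zeta$. Theorem \ref{T2} follows.

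The space $\Mb_{0,2g+n}$ has the same $\zeta$ as $\Mb_{g,n}$. By Theorem \ref{T4} in genus 0, its ideal of relations is $\mathsf R_\zeta$. Take $r=0$ and apply Theorem \ref{T3} to $B=\Mb_{g,n}$. We obtain the first claim of Theorem \ref{T1}. The second claim is the isomorphism \eqref{pres}. \qed

\section{The range of universality}

\subsection{A relation for the top Hodge class}
Let $(2^h)$ be the list of $h$ entries equal to 2. To prove the necessity of admissibility, we need one coefficient in Theorem \ref{T3}.

\begin{Lemma}\label{lam}
In $A^h(\Mb_{h,1})$,
$$R(2^h)=2^h\,h!\ \lambda_h+\sum_{k<h}\xi_{k*}(\lambda^T_k\,\delta_k)$$
for some $\delta_k\in A^*(\Delta_k)$.
\end{Lemma}

\begin{proof}
Let $B=\Mb_{h,1}$, so $\zeta=2h-1$. By Section \ref{npos}, the class
$$\beta=R_z(2^h)\in A^h(J),\qquad z=\omega+c_1(\LL),$$
has a decomposition \eqref{dec}. Here $D_h$ is the zero section, which has codimension $h$. So $\beta_h=c\,[D_h]$ with $c\in\Q$. The bundle $\Lambda$ is trivial over the component of $N$ given by the marking. All the other terms of \eqref{dec} lie over singular curves. Hence $c$ is the degree of $\beta$ on the Jacobian of a nonsingular curve $C$.

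In the cohomology of $C\times J(C)$, the class $u=c_1(\LL)$ lies in $H^1\otimes H^1$. We have
$$\omega^2=\omega u=u^3=0,\qquad\pi_*(u^2)=-2\theta,$$
where $\theta$ is the theta divisor. For the list $(2^h)$, the polynomial $F_S$ has degree $|S|+1$, so it vanishes on $C\times J(C)$ when $|S|\ge2$. Also, $\pi_*F_{\{i\}}=\pi_*(z(z+\omega))=-2\theta$. Therefore
$$c=\int_{J(C)}(-2\theta)^h=(-2)^h\,h! .$$
The Lemma now follows from \eqref{self}.
\end{proof}

For $h=1$, Lemma \ref{lam} is the familiar relation $\kappa_1=\lambda_1$ on $\Mb_{1,1}$.

\subsection{Proof of Theorem \ref{T5}}
If $U$ is admissible, both rings equal $\mathsf P/\mathsf R_\zeta$ by Theorem \ref{T4}.

Conversely, assume the genus 0 relations hold on $\Bun(U)$. Then $R(\mm,\gamma)=0$ for $|\mm|>\zeta$. Let $U_h=\xi_h^{-1}(U)$, and let $R^T(2^h)$ denote $R(2^h)$ evaluated on the $\kappa$ classes of the 1-pointed tail. We claim
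\begin{equation}\label{claim}
R^T(2^h)=0\ \in A^h(U_h).
\end{equation}

If $n=1$ and $h=g$, then \eqref{claim} is one of the assumed relations. Otherwise, use bridges as in Section \ref{test} to construct a family over $U_h\times X$ of degree $e$, where $c_1$ is a hyperplane class $x$ on the tail and is 0 on the genus $g-h$ part. On the latter part, $\kappa_0$ equals
$$k=\zeta-2h+1 .$$
Take $h$ entries with $m_i=2$ and $\gamma_i=c_1$, and $k$ entries with $m_i=1$ and $\gamma_i=x-c_1$. Then $|\mm|=\zeta+1$. Since $R$ is $A^*(X)$-linear in each $\gamma_i$, we have $R(\mm,\gamma)=0$.

The class $c_1(x-c_1)$ vanishes on both stable parts, and $\omega$ vanishes on the bridges. So blocks $S$ containing entries of both kinds contribute 0 to \eqref{Rdef}, and the sum factors. The entries of the first kind give $x^hR^T(2^h)$. By \eqref{phi} with $s=0$, the entries of the second kind give $x^k$ times the coefficient of $t^k/k!$ in $(1+t)^k$. Thus
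$$0=R(\mm,\gamma)=k!\ x^{h+k}\,R^T(2^h),$$
which proves \eqref{claim}.

We now show $\lambda_h^T=0$ on $U_h$ by induction on $h$. Pull Lemma \ref{lam} back along the flat map $U_h\to\Mb_{h,1}$. The term with a tail of genus $j<h$ is pushed forward from a space mapping to $U_j$. It vanishes, since $\lambda_j^T=0$ on $U_j$ by induction. By \eqref{claim},
$$2^h\,h!\ \lambda_h^T=0\ \in A^h(U_h).$$
Hence $U$ is admissible. \qed

\begin{thebibliography}{99}

\bibitem{BHPSS} Y. Bae, D. Holmes, R. Pandharipande, J. Schmitt, and R. Schwarz, {\em Pixton's formula and Abel-Jacobi theory on the Picard stack}, arXiv:2004.08676.

\bibitem{BLS} X. Blot, D. Lewa\'nski, and S. Shadrin, {\em On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem{BSS} X. Blot, A. Sauvaget, and S. Shadrin, {\em The master relation for polynomiality and equivalences of integrable systems}, arXiv:2406.16632.

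\bibitem{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, {\em N\'eron models}, Springer, 1990.

\bibitem{BS} A. Buryak and S. Shadrin, {\em Tautological relations and integrable systems}, \'Epijournal G\'eom. Alg\'ebrique {\bf 8} (2024), Art. 12.

\bibitem{EvdG} T. Ekedahl and G. van der Geer, {\em Cycles representing the top Chern class of the Hodge bundle on the moduli space of abelian varieties}, arXiv:math/0402274.

\bibitem{Fab} C. Faber, {\em A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

\bibitem{FP} C. Faber and R. Pandharipande, {\em Hodge integrals and Gromov-Witten theory}, Invent. Math. {\bf 139} (2000), 173--199.

\bibitem{Ful} W. Fulton, {\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{vdG} G. van der Geer, {\em Cycles on the moduli space of abelian varieties}, in Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 65--89.

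\bibitem{JP} F. Janda and A. Pixton, {\em Socle pairings on tautological rings}, \'Epijournal G\'eom. Alg\'ebrique {\bf 3} (2019), Art. 4.

\bibitem{Lar} H. Larson, {\em The Chow ring of the universal Picard stack over the hyperelliptic locus}, arXiv:2404.12607.

\bibitem{MPS} S. Molcho, R. Pandharipande, and J. Schmitt, {\em The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves}, arXiv:2101.08824.

\bibitem{P1} R. Pandharipande, {\em The $\kappa$ ring of the moduli of curves of compact type: I}, arXiv:0906.2657.

\bibitem{P2} R. Pandharipande, {\em The $\kappa$ ring of the moduli of curves of compact type: II}, arXiv:0906.2658. Parts I and II appeared together in Acta Math. {\bf 208} (2012), 335--388.

\bibitem{Pix} A. Pixton, {\em The tautological ring of the moduli space of curves}, Ph.D. thesis, Princeton University, 2013.

\bibitem{Set} I. Setayesh, {\em The product rule in $\kappa^*(\mathcal{M}^{ct}_{g,n})$}, arXiv:1701.04993.

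\bibitem{Vis} A. Vistoli, {\em Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. {\bf 97} (1989), 613--670.

\end{thebibliography}

\end{document}
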